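# A short proof of Leitner's theorems on pseudo-Hermitian Einstein spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leitner showed that pseudo-Hermitian Einstein spaces are locally circle bundles over Kähler–Einstein manifolds, and that they account for exactly the conformally Einstein Fefferman metrics. We prove both theorems, in every dimension and signature, from the definitions and four textbook facts. The first follows from one torsion identity and the Poincaré lemma. The classification in the second follows by separating the coefficients of $\sin t$ and $\cos t$ in the Einstein equation. This replaces both tractor calculus and the computation of the curvature of a general Fefferman metric.

## 1. Statements

### Conventions

Our conventions are those of [L1]. We omit pull-backs, write $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$, and allow metrics of any signature.

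Let $(M^{2m+1},H,J)$, $m\ge1$, be a nondegenerate integrable CR manifold. A *pseudo-Hermitian structure* is a contact form $\theta$ with kernel $H$. Let $T$ be its Reeb field, put $JT=0$, and let $L_\theta=d\theta(\cdot,J\cdot)$ be the Levi form. We call $\theta$ *transversally symmetric* if the flow of $T$ preserves $J$.

The Tanaka–Webster connection $\nabla^W$ [Ta, We] preserves $\theta$, $J$ and the metric $L_\theta+\theta^2$. When $\theta$ is transversally symmetric, its torsion is $d\theta\otimes T$. The Webster–Ricci form $\mathrm{Ric}^W$ is the complex trace of its curvature on $(H,J)$. We call $\theta$ *pseudo-Hermitian Einstein* if it is transversally symmetric and
$$\mathrm{Ric}^W=-i\lambda\,d\theta$$
for a constant $\lambda$. The Webster scalar curvature is then $\mathrm{scal}^W=m\lambda$.

The canonical circle bundle of $M$ carries the connection form $A^W$ induced by $\nabla^W$, with curvature $dA^W=-\mathrm{Ric}^W$. The *Fefferman metric* [Lee] on this bundle is
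$$f_\theta=L_\theta+4\theta\sigma_\theta,\qquad \sigma_\theta=\frac1{m+2}\Big(-iA^W-\frac{\mathrm{scal}^W}{2m+2}\,\theta\Big).\tag{1}$$

For an almost Hermitian manifold $(N^{2m},h,J)$ put $\omega=h(J\cdot,\cdot)$. If $N$ is Kähler, $\mathcal S\to N$ denotes its anticanonical circle bundle, and $\rho$ the $i\mathbb R$-valued connection form on $\mathcal S$ induced by $\nabla^h$.

### The theorems

In both statements $(N^{2m},h,J)$ is Kähler–Einstein of signature $(2p,2q)$, with $\mathrm{Ric}^h=\lambda h$ for the constant $\lambda=\mathrm{scal}^h/2m$. When $\lambda=0$, we assume given a one-form $\gamma$ with $d\gamma=h(\cdot,J\cdot)=-\omega$. Such a form always exists locally.

The first statement is the main result of [L1].

**Theorem A** ([L1, Theorem 1]). *On $\mathcal S$ put*
$$\theta=\frac{2m\,i}{\mathrm{scal}^h}\,\rho\quad\text{if }\lambda\ne0,\qquad\qquad \theta=i\rho-\gamma\quad\text{if }\lambda=0,$$
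*and lift $J$ to $H=\ker\theta$. Then $(\mathcal S,H,J,\theta)$ is pseudo-Hermitian Einstein with $\mathrm{scal}^W=\frac12\mathrm{scal}^h$. Every pseudo-Hermitian Einstein space is locally isomorphic to one of these models.*

**Theorem B** ([L1, Theorem 2]). *Let $I=(-\frac\pi2,\frac\pi2)$, and define*
$$\tilde f=\cos^{-2}t\,\big(h+4\,dt\,(\gamma+ds)\big)\quad\text{on }N\times\mathbb R\times I,\quad\text{if }\lambda=0,$$
$$\tilde f=\cos^{-2}t\,\Big(h-\frac{4m(m+1)}{\mathrm{scal}^h}\Big(dt^2+\frac{\rho^2}{(m+1)^2}\Big)\Big)\quad\text{on }\mathcal S\times I,\quad\text{if }\lambda\neq0.$$
*Then $\tilde f$ is Einstein, has signature $(2p+1,2q+1)$ and scalar curvature $\frac{2m+1}{2m}\mathrm{scal}^h$, and is locally conformal to the Fefferman metric of the model in Theorem A. Every conformally Einstein Fefferman metric is locally conformal to such an $\tilde f$.*

## 2. Earlier proofs and what is new

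**Theorem A.** Leitner [L1] (see also [L2]) compares the curvature of $\nabla^W$ with the Riemannian curvature of $L_\theta+\theta^2$, derives a Bianchi identity, and applies O'Neill's formulas. He checks CR integrability and the Kähler condition separately, and treats the three signs of $\lambda$ in turn.

The shortest route I know in the literature uses the classical fact that $\nabla^W$ is the lift of $\nabla^h$. This is verified axiom by axiom, starting from the Kähler quotient, in [CM, Proposition 4.1]. It is verified in holomorphic coordinates, starting from a negative line bundle, in [CT, §2]. Taghavi-Chabert [T1, §4] proves both directions of Theorem A for almost CR structures of definite signature.

We use the same lifted connection, but introduce it before anything is known about integrability. Its torsion, identity (2), then gives at once the integrability upstairs, the transversal symmetry, the Kähler condition downstairs and the equality of the Ricci forms. No Nijenhuis tensor, holomorphic coordinates or Sasakian structure theory is needed. The gain here is the removal of steps from a classical argument, whose central idea is not mine.

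**Theorem B.** Here the gain is larger. Leitner proves existence by computing the curvature of $f_\theta$ in a frame, and in [L1] he sketches the converse by tractor calculus. Čap and Gover [CG] prove the converse through their comparison of the CR and conformal tractor connections. In Lorentzian signature with $m>1$, it also follows from a larger classification by Taghavi-Chabert [T1, Theorem 1.2 and §9.1], which rests on a componentwise curvature computation; see also [T2].

Our existence proof computes the trace of the square of one endomorphism, for all $\lambda$ at once. Our converse computes just one component of the Ricci tensor of the unknown metric. It does not even use the conformal invariance of Fefferman's construction.

The first step of the converse, an ODE along the null fibres that produces the factor $\cos^{-2}t$, is familiar from the theory of shear-free congruences [HLN, T1]. To my knowledge, the new step is that separating $\sin t$ from $\cos t$ immediately gives a parallel vector field, which determines everything else.

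### Facts used

Besides the definitions, the flow-box theorem and the Poincaré lemma, we use the following standard facts (see [Be, Chapters 1 and 2]). They hold in every signature.

* **(F1)** A metric connection is determined by its torsion.
* **(F2)** On a Kähler manifold, $d\rho=\operatorname{tr}_{\mathbb C}R^h=-i\,\mathrm{Ric}^h(J\cdot,\cdot)$.
* **(F3)** The contracted Ricci identity: for any vector field $B$,
$$\mathrm{Ric}(B,B)=\operatorname{div}(\nabla_BB)-B(\operatorname{div}B)-\operatorname{tr}(\nabla B\circ\nabla B).$$
* **(F4)** In dimension $2m+2$, for $u>0$ and with $\Delta u=\operatorname{tr}_g\nabla du$,
$$\mathrm{Ric}^{u^{-2}g}=\mathrm{Ric}^g+2m\,\frac{\nabla du}{u}+\Big(\frac{\Delta u}{u}-(2m+1)\frac{|du|^2}{u^2}\Big)g.$$

## 3. Proof of Theorem A

A *lift* of an almost Hermitian manifold $(N,h,J)$ is a surjective submersion $\pi:M\to N$ with one-dimensional fibres, together with a one-form $\theta$ that is nowhere zero on the fibres and satisfies $d\theta=\omega$.

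Such a $\theta$ is a contact form with vertical Reeb field $T$. Transport $J$ to $H=\ker\theta\cong\pi^*TN$, so that $L_\theta=h$. Write $Y^*\in H$ for the lift of $Y\in TN$.

Let $D$ be the connection on $TM=H\oplus\mathbb RT$ that equals $\pi^*\nabla^h$ on $H$ and has $DT=0$. It preserves $h+\theta^2$. If vector fields $A,B$ project to $X,Y$, then
$$D_AB=(\nabla^h_XY)^*+A(\theta(B))\,T,\qquad [A,B]=[X,Y]^*+\theta([A,B])\,T.$$
Since $\nabla^h$ is torsion-free,
$$D_AB-D_BA-[A,B]=d\theta(A,B)\,T.\tag{2}$$

**Lemma 1.**

*(a) A lift of a Kähler manifold is a transversally symmetric pseudo-Hermitian space, and $\mathrm{Ric}^W=-i\,\mathrm{Ric}^h(J\cdot,\cdot)$.*

*(b) Every transversally symmetric pseudo-Hermitian space is locally a lift of a Kähler manifold.*

*(c) Any two lifts of $N$ are locally isomorphic over $N$.*

*Proof.* (a) Here $DJ=0$. For sections $Z,W$ of $H^{1,0}$ we have $d\theta(Z,W)=0$, so (2) gives
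$$[Z,W]=D_ZW-D_WZ,\qquad [T,Z]=D_TZ.$$
Both lie in $H^{1,0}$. Thus $J$ is integrable and $T$ preserves it. By (2) and (F1), $\nabla^W=D$. Its curvature on $H$ is therefore the pull-back of $R^h$, and (F2) gives the formula.

(b) The flow of $T$ preserves $\theta$ and $J$, hence $L_\theta$. So $J$ and $L_\theta$ descend to the orbit space $N$ of a flow box, and the box is a lift of the almost Hermitian manifold $N$. Again $\nabla^W=D$ by (2) and (F1). Hence $DJ=0$, which says $\nabla^hJ=0$.

(c) Choose a local primitive $\alpha$ of $\omega$ on $N$. On any lift, $\theta-\alpha$ is closed. Near a given point it therefore equals $ds$, where $s$ vanishes at that point. Since $Ts=1$, the map $(\pi,s)$ is a local diffeomorphism into $N\times\mathbb R$. It carries $\theta$ to $ds+\alpha$ and covers the identity of $N$, so it also preserves $J$. Thus every lift is locally $(N\times\mathbb R,\ ds+\alpha)$. ∎

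*Proof of Theorem A.* By (a), a lift of a Kähler manifold is pseudo-Hermitian Einstein with constant $\lambda$ exactly when $\mathrm{Ric}^h=\lambda h$. In that case $\mathrm{scal}^W=m\lambda=\frac12\mathrm{scal}^h$. By (F2), $d\rho=-i\lambda\omega$, so both models are lifts. This proves the first assertion. The second follows from (b) and (c). ∎

## 4. The Einstein metrics

Let $M$ be a lift of a Kähler manifold and let $k\in\mathbb R$. On $M\times\mathbb R$, with coordinate $t$ on $\mathbb R$, put
$$g_k=h+4\theta\,(dt+k\theta),$$
and put $\tilde g_k=\cos^{-2}t\;g_k$ for $t\in I$. If $h$ has signature $(2p,2q)$, these metrics have signature $(2p+1,2q+1)$.

**Lemma 2.**
$$\mathrm{Ric}^{\tilde g_k}-(2m+1)k\,\tilde g_k=\mathrm{Ric}^h-(2m+2)k\,h.\tag{3}$$

*Proof.* Write $g=g_k$, $K=\partial_t$ and $\eta=\frac12g(T,\cdot)=dt+2k\theta$.

*The connection.* Extend $D$ as a product connection, and put $JK=0$. Then $Dg=0$ and $D$ has torsion $\omega\otimes T$. Define
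$$Q(A,B)=\eta(A)JB+\eta(B)JA-\tfrac12\omega(A,B)T.$$
The connection $D+Q$ is torsion-free. It is also metric, because
$$g(Q(A,B),C)=\eta(A)\omega(B,C)+\eta(B)\omega(A,C)-\eta(C)\omega(A,B)$$
is skew in $B,C$. So $\nabla=D+Q$ is the Levi-Civita connection of $g$. Since $dt\circ Q=0$ and $\operatorname{grad}t=\frac12T-kK$, we get
$$\nabla dt=0,\qquad |dt|^2=-k.\tag{4}$$

*The Ricci tensor.* Let $B=Y^*+aT+bK$, where $Y$ is a vector field on $N$ and $a,b$ are constants. Then $c=\eta(B)$ is constant, and
$$\nabla B=DB+E,\qquad E=cJ+\eta\otimes JY^*+\tfrac12\omega(Y,\cdot)\otimes T.$$
Each term of $E$ is trace-free, so $\operatorname{div}B=\operatorname{div}_hY$ for all such fields. Also
$$\nabla_BB=(\nabla^h_YY+2cJY)^*.$$

Any tangent vector over $x\in N$ extends to such a $B$ with $\nabla^hY=0$ at $x$. Then $DB$ and $\operatorname{div}_h(JY)$ vanish over $x$. Subtracting (F3) for $Y$ from (F3) for $B$ gives
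$$\mathrm{Ric}^g(B,B)-\mathrm{Ric}^h(Y,Y)=-\operatorname{tr}E^2=2mc^2-\eta(T)\,\omega(Y,JY).$$
Here only the square of the first term of $E$ and the products of its last two terms contribute to the trace.

Now $\eta(T)=2k$, $\omega(Y,JY)=h(Y,Y)$ and $\eta^2=dt^2+k(g-h)$. Therefore
$$\mathrm{Ric}^g=\mathrm{Ric}^h-(2m+2)k\,h+2m\,(dt^2+kg).\tag{5}$$

*The conformal change.* For $u=\cos t$, (4) gives
$$\nabla du=-u\,dt^2,\qquad \Delta u=ku,\qquad |du|^2=-k\sin^2t.$$
Insert these and (5) into (F4). The $dt^2$ terms cancel, and the coefficient of $g$ is $(2m+1)k(1+\tan^2t)$. This is (3). ∎

*Proof of Theorem B, except its last sentence.* Let $M$ be any lift of the Kähler–Einstein manifold $N$, and take $k=\lambda/(2m+2)$. By (3), $\tilde g_k$ is Einstein, with scalar curvature
$$(2m+2)(2m+1)k=\tfrac{2m+1}{2m}\,\mathrm{scal}^h.$$

Next, $g_k$ is locally the Fefferman metric. Indeed $dA^W=i\lambda\,d\theta$, so locally $-iA^W=\lambda\theta+(m+2)\,dt$ for a function $t$. This function is a coordinate along the circle fibres, and we may prescribe its value at one point. Since $\mathrm{scal}^W=m\lambda$, formula (1) gives $\sigma_\theta=dt+k\theta$, that is, $f_\theta=g_k$.

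It remains to identify $\tilde g_k$ with $\tilde f$. By Lemma 1(c) we may choose the lift.

If $\lambda=0$, take $M=N\times\mathbb R$ and $\theta=-(\gamma+ds)$. Replacing $t$ by $-t$ turns $\tilde g_0$ into $\tilde f$.

If $\lambda\ne0$, take $M=\mathcal S$ and $\theta=i\rho/\lambda$. Then
$$\cos^2t\;\tilde f=h+4k\theta^2-\frac{dt^2}k,\qquad g_k=h+4k\Big(\theta+\frac{dt}{2k}\Big)^2-\frac{dt^2}k.$$
Let $\phi$ be the Reeb flow, which rotates the fibres of $\mathcal S$. The diffeomorphism $(x,t)\mapsto(\phi_{t/2k}(x),t)$ preserves $h$ and $t$, and pulls $\theta$ back to $\theta+dt/2k$. So it pulls $\tilde f$ back to $\tilde g_k$. ∎

## 5. The converse

In a local trivialisation with fibre angle $(m+2)\tau$, every Fefferman metric (1) has the form
$$g=L_\theta+4\theta\sigma,\qquad \sigma=d\tau+\beta,\qquad \beta\in\Omega^1(M).\tag{6}$$
We allow $\beta$ to be arbitrary, in the spirit of the generalised Fefferman metrics of [L3]. This makes the proof easier, because the larger class is visibly closed under rescaling by positive functions on $M$.

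**Proposition 3.** *Let $\theta$ be any pseudo-Hermitian structure and $g$ any metric of the form (6). Suppose that $u>0$ and $u^{-2}g$ is Einstein near a point. Then, near that point, a positive multiple of $\theta$ makes $M$ a lift of a Kähler–Einstein manifold, with $\mathrm{Ric}^h=(2m+2)k\,h$ for some constant $k$. Moreover, $u^{-2}g=\tilde g_k$ for a suitable fibre coordinate $t$.*

*Proof.* We work on a small product neighbourhood. By (F4),
$$u\,\mathrm{Ric}^g+2m\,\nabla du\quad\text{is a pointwise multiple of }g.\tag{7}$$

*Step 1: one Ricci component.* Put $K=\partial_\tau$. Identify $H$ with $\ker\theta\cap\ker\sigma$. For a tangent vector $A$, define $JA\in H$ by applying $J$ to the projection of $A$ to $M$. Then $g(JA,B)=d\theta(A,B)$.

The field $K$ is null and Killing, and $g(K,\cdot)=2\theta$. Hence $g(\nabla_AK,B)=d\theta(A,B)$, that is,
$$\nabla K=J.\tag{8}$$
In particular $\nabla_KK=0$ and $\operatorname{div}K=0$. So (F3) gives
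$$\mathrm{Ric}^g(K,K)=-\operatorname{tr}J^2=2m.$$

*Step 2: reduction to $u=\cos t$.* Evaluating (7) on $(K,K)$ gives $\partial_\tau^2u+u=0$. Since $u>0$, locally
$$u=r\cos t,\qquad t=\tau-\tau_0\in I,$$
where $r>0$ and $\tau_0$ are smooth functions on $M$.

Put $\hat\theta=r^{-2}\theta$. The tensors $r^{-2}L_\theta$ and $L_{\hat\theta}$ agree on $\ker\theta$, so their difference is $4\hat\theta\delta$ for a one-form $\delta$ on $M$. Thus
$$r^{-2}g=L_{\hat\theta}+4\hat\theta\,(dt+d\tau_0+\beta+\delta)$$
is again of the form (6). We may therefore assume that $\tau=t$ and $u=\cos t$. Step 1 applies equally to this new metric.

*Step 3: a parallel vector field.* Now (7) says that
$$\cos t\;(\mathrm{Ric}^g-2m\,dt^2)-2m\sin t\;\nabla dt$$
has vanishing trace-free part. The tensors $g$, $\mathrm{Ric}^g$, $dt^2$ and $\nabla dt$ are invariant under translation in $t$, whereas $\cos t$ and $\sin t$ are linearly independent on every interval. So the trace-free part of $\nabla dt$ vanishes. In other words, $V=\operatorname{grad}t$ satisfies $\nabla V=\mu\,\mathrm{Id}$ for a function $\mu$.

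Since $K$ preserves $g$ and $dt$, we have $[K,V]=0$. By (8),
$$\mu K=\nabla_KV=\nabla_VK=JV.$$
The form $\sigma$ equals $1$ on $K$ and $0$ on $JV$. Hence $\mu=0$ and $JV=0$. So $V$ is parallel, and $k:=-g(V,V)$ is constant.

*Step 4: reading off the structure.* We have $JV=0$, $2\theta(V)=g(K,V)=1$ and $dt(V)=-k$. Therefore $V=\frac12T-kK$, where $T$ is taken tangent to the slices $t=\text{const}$. By (6),
$$dt=g(V,\cdot)=\sigma+2\sigma(V)\,\theta.$$
Evaluating on $V$ gives $2\sigma(V)=-k$. Hence
$$g=L_\theta+4\theta\,(dt+k\theta).$$

The field $T=2V+2kK$ is Killing. It preserves $\theta$ and $dt$, so it preserves $L_\theta$ and $d\theta$, and therefore $J$. By Lemma 1(b), $M$ is locally a lift of a Kähler manifold, and $g=g_k$.

Finally, $\tilde g_k$ is Einstein, so (3) shows that $\mathrm{Ric}^h-(2m+2)k\,h$ is a pointwise multiple of $g$. This tensor has $K$ in its kernel and $g$ is nondegenerate, so it is zero. ∎

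In §4 we showed that such a $\tilde g_k$ is locally isometric to $\tilde f$. Proposition 3 therefore gives the last sentence of Theorem B and completes its proof. ∎

**Remarks.**

1. The proof gives slightly more than Theorem B states. Every local Einstein metric in a Fefferman conformal class is locally *isometric* to some $\tilde f$, and the same holds for all metrics of the form (6).
2. Two known obstructions follow from Steps 1 and 2. A Fefferman metric is never itself Einstein [Lee], because $\mathrm{Ric}(K,K)=2m$ while $K$ is null. No metric in its conformal class is Einstein on the whole circle bundle [CG], because $u''+u=0$ has no positive solution on $\mathbb R$.

## References

[Be] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[CG] A. Čap and A. R. Gover, *CR-tractors and the Fefferman space*, Indiana Univ. Math. J. 57 (2008), 2519–2570; arXiv:math/0611938.

[CM] B. Cappelletti Montano, *Some remarks on the generalized Tanaka–Webster connection of a contact metric manifold*, arXiv:0706.0888.

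[CT] J. S. Case and Y. Takeuchi, *$\mathcal I'$-curvatures in higher dimensions and the Hirachi conjecture*, arXiv:2003.08201.

[HLN] C. D. Hill, J. Lewandowski and P. Nurowski, *Einstein's equations and the embedding of 3-dimensional CR manifolds*, Indiana Univ. Math. J. 57 (2008); arXiv:0709.3660.

[Lee] J. M. Lee, *The Fefferman metric and pseudohermitian invariants*, Trans. Amer. Math. Soc. 296 (1986), 411–429.

[L1] F. Leitner, *On pseudo-Hermitian Einstein spaces*, arXiv:math/0502287.

[L2] F. Leitner, *On transversally symmetric pseudo-Einstein and Fefferman–Einstein spaces*, Math. Z. 256 (2007), 443–459.

[L3] F. Leitner, *About complex structures in conformal tractor calculus*, arXiv:math/0510637.

[T1] A. Taghavi-Chabert, *Twisting non-shearing congruences of null geodesics, almost CR structures, and Einstein metrics in even dimensions*, Ann. Mat. Pura Appl., doi:10.1007/s10231-021-01133-2; arXiv:2009.10935.

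[T2] A. Taghavi-Chabert, *Perturbations of Fefferman spaces over almost CR manifolds*, arXiv:2309.16986.

[Ta] N. Tanaka, *A Differential Geometric Study on Strongly Pseudo-Convex Manifolds*, Kinokuniya, 1975.

[We] S. M. Webster, *Pseudo-Hermitian structures on a real hypersurface*, J. Differential Geom. 13 (1978), 25–41.
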